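# Transduction on One-Dimensional Sand Piles, Application to the Complexity of Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sand pile model moves grains between the cells of a lattice by a local rule, until no cell is overloaded. The prediction problem asks for the outcome. In dimension one it was known to be efficiently parallelizable for the nearest-neighbour rule, and Formenti and Perrot conjectured that it is in $\mathsf{NC}$ for every rule. We prove the conjecture with the bound $\mathsf{NC}^1$, which is optimal. The tool is a finite state transducer that has only polynomially many runs on each word. It also yields a classification: for every rule, stabilization on a segment is $\mathsf{TC}^0$-complete or $\mathsf{NC}^1$-complete. The nearest-neighbour rule is of the first kind, which closes the gap between Miltersen's lower and upper bounds.

## 1 Introduction

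In the sand pile model of Bak, Tang and Wiesenfeld [1], a cell that holds too many grains passes some to its neighbours, which may become overloaded in turn. Even on a line, a pile of $n$ grains can need order $n^3$ such moves to settle. We study how fast the outcome can be computed in parallel, for the general one-dimensional rules of Formenti and Perrot [8].

**Definition 1.** A one-dimensional sand pile *model* is given by:

- a finite *neighbourhood* $\mathcal N\subset\mathbb Z\setminus\{0\}$, such that every integer is a sum of elements of $\mathcal N$;
- a positive integer weight $d(y)$ for each $y\in\mathcal N$.

Its *threshold* is $\theta=\sum_y d(y)$ and its *radius* is $r=\max_{y\in\mathcal N}|y|$. A cell $x$ with at least $\theta$ grains may *fire*: it loses $\theta$ grains, and each cell $x+y$ gains $d(y)$.

The nearest-neighbour model has $d(-1)=d(1)=1$. The Kadanoff model with parameter $D$, written in height differences, has $d(-1)=D-1$ and $d(D-1)=1$. Throughout, the model is fixed and constants may depend on it.

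All intervals are intervals of integers. For $I=[p,q]$ we write $\bar I=[p-r,q+r]$ and $\partial I=\bar I\setminus I$. A *configuration* on the segment $J=[1,n]$ is a map $c:J\to\mathbb N$, extended by zero. Only cells of $J$ may fire, so grains that reach $\partial J$ stay there. The process terminates, and the number $u(x)$ of firings of $x$ does not depend on their order [6]. The function $u$ is the *odometer*. With

$$\Delta v(x)=\sum_{y\in\mathcal N}d(y)\big(v(x-y)-v(x)\big),$$

the final distribution of grains is $\sigma=c+\Delta u$. Its restriction to $J$ is the *fixed point*.

The problem STAB is to compute $u$ and the fixed point from $c$. The input consists of $n$ fields of equal length, each holding a height in unary. Its length $N$ bounds both $n$ and the number of grains. Stabilization on the line or on a half-line is a special case (Lemma 3).

We use the DLOGTIME-uniform classes $\mathsf{AC}^0\subset\mathsf{TC}^0\subseteq\mathsf{NC}^1$. They correspond to polynomial-size circuits of constant depth, of constant depth with majority gates, and of logarithmic depth with bounded fan-in. A *reduction* is an $\mathsf{AC}^0$ circuit with oracle gates.

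Our starting point is an idea of Perrot and Rémila [17]. To describe the Kadanoff pile grown from a single column, they showed that an interval of bounded length behaves as a *finite state transducer*, although its cells fire an unbounded number of times. Their transducer reads successive avalanches. For arbitrary rules and configurations we keep the description of an interval by finitely many states, but let the transducer read successive cells and guess a finite difference of the odometer. It is nondeterministic, but each of its runs is determined by a bounded number of positions and states. This gives the following results.

**Theorem 1.** *For every one-dimensional model,* STAB *is in* $\mathsf{NC}^1$. *So is the computation of the odometer and the fixed point on the line or on a half-line.*

**Theorem 2.** *For every one-dimensional model,* STAB *is* $\mathsf{TC}^0$*-complete or* $\mathsf{NC}^1$*-complete.*

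**Theorem 3.** *Both cases occur.*

1. *For the nearest-neighbour model,* STAB *is in* $\mathsf{TC}^0$*, and computing the fixed point on the line is* $\mathsf{TC}^0$*-complete.*
2. *For* $\mathcal N=\pm\{24,30,36,45,50,55\}$ *with unit weights, it is* $\mathsf{NC}^1$*-complete to decide whether a given cell fires after one grain is added to the leftmost occupied cell of a stable configuration on the line.*

Thus the most that a one-dimensional pile can do is to count and to run a finite automaton.

The study of prediction began with Moore and Nilsson [16]. For nearest neighbours they obtained $\mathsf{NC}^3$ in dimension one and $\mathsf P$-completeness from dimension three on. In dimension one, Miltersen [15] proved membership in $\mathsf{LOGDCFL}$ and hardness for $\mathsf{TC}^0$ (the survey [8] lists the upper bound as $\mathsf{NC}^1$).

For other rules, parallel algorithms were known for a single avalanche started at the end of a stable configuration, in which each cell fires at most once. That problem is in $\mathsf{NC}^1$, by Formenti, Perrot and Rémila [9] for Kadanoff models and by [8, Theorem 4] in general. Theorem 3 shows that this general bound is tight.

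Membership in $\mathsf{NC}$ for arbitrary configurations is Conjecture 2 of [8], and Theorem 1 covers all the versions of prediction listed there. The conjecture itself needs less than Theorem 1: Remark 1 gives a short proof of membership in $\mathsf{NL}$. The transducer is what gives the optimal bound and the classification.

## 2 Odometers and transducer

### 2.1 Previous results about circuits and odometers

We use two results from circuit complexity.

**Proposition 1** [11]. *Iterated sums of integers, integer division, and iterated products of univariate integer polynomials are computable in* $\mathsf{TC}^0$.

**Proposition 2** [2, 3, 4, 19]. *Every regular language is in* $\mathsf{NC}^1$. *If all groups contained in its syntactic monoid are solvable, it is in* $\mathsf{TC}^0$. *Otherwise, every problem of* $\mathsf{NC}^1$ *is solved by* $\mathsf{TC}^0$ *circuits with oracle gates for it. Moreover, deciding whether a product of permutations of* $[0,4]$ *fixes* $0$ *is* $\mathsf{NC}^1$*-complete under* $\mathsf{AC}^0$ *many-one reductions.*

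The next notion is due to Dhar [6]. For $F\subseteq\mathbb Z$, let

$$\mathrm{in}_F(x)=\sum_{y\in\mathcal N:\ x-y\in F}d(y).$$

A finite nonempty set $F$ is *forbidden* for an integer function $\tau$ if $\tau(x)<\mathrm{in}_F(x)$ for all $x\in F$. We call $\tau$ *recurrent on* $I$ if $0\le\tau<\theta$ on $I$ and no subset of $I$ is forbidden for $\tau$.

The two lemmas below are standard. They contain the least action principle [7], an observation of Dhar [6], and a comparison principle (see for example [5]). We include proofs because our rules need not be symmetric.

**Lemma 1.**

1. *If* $v:\mathbb Z\to\mathbb N$ *satisfies* $c+\Delta v<\theta$ *on* $J$, *then* $u\le v$.
2. *No set of fired cells is forbidden for* $\sigma$.

*Proof.* For item 1, suppose that some firing makes the count at a cell $x$ exceed $v(x)$, and consider the first such firing. The counts $f$ just before it satisfy $f\le v$ and $f(x)=v(x)$. So $x$ holds $c(x)+\Delta f(x)\le c(x)+\Delta v(x)<\theta$ grains and cannot fire.

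For item 2, let $F$ be a nonempty set of fired cells, and let $x\in F$ be the cell whose last firing comes first. Every other cell of $F$ fires afterwards, so $\sigma(x)\ge\mathrm{in}_F(x)$. ∎

**Lemma 2.** *Let* $a:I\to\mathbb Z$ *and* $v,v':\bar I\to\mathbb Z$. *Suppose that* $a+\Delta v$ *is recurrent on* $I$, *that* $a+\Delta v'<\theta$ *on* $I$, *and that* $v\le v'$ *on* $\partial I$. *Then* $v\le v'$ *on* $I$.

*Proof.* Otherwise the set $F$ where $v-v'$ attains its maximum on $\bar I$ lies in $I$. For $x\in F$, integrality gives $\Delta(v-v')(x)\le\mathrm{in}_F(x)-\theta$. Hence

$$(a+\Delta v)(x)\le(\theta-1)+\mathrm{in}_F(x)-\theta<\mathrm{in}_F(x),$$

and $F$ is forbidden, a contradiction. ∎

### 2.2 Successive differences

We first check that a long enough segment imitates the line, and that the odometer is bounded near a cell that never fires.

**Lemma 3.** *If* $c$ *has at most* $m$ *grains, then at most* $T=(r^2+1)m+r^2$ *cells fire, and all grains stay within distance* $rT$ *of the support of* $c$.

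*Proof.* Choose $y,y'>0$ with $y,-y'\in\mathcal N$. Let $x$ be a fired cell with $[x,x+r^2]\subseteq J$. The closed walk from $x$ made of $y'$ steps $+y$ followed by $y$ steps $-y'$ stays in this interval.

Suppose that $\sigma$ vanishes on the walk. Then its cells have all fired, by induction along the walk, since each received a grain from the previous one. They also form a forbidden set, contradicting Lemma 1. So $\sigma$ has a grain in $[x,x+r^2]$, which gives the bound $T$.

Finally, a fired cell either lies in the support of $c$ or received a grain before its first firing. It is therefore joined to that support by a chain of distinct fired cells with steps of length at most $r$. ∎

Stabilization on the line or on a half-line thus reduces to STAB, by padding with $O(N)$ empty cells.

**Lemma 4.** *There is a constant* $K$ *with the following property. If* $n\ge2r$, $x\in J$ *and* $u(x)=0$, *then* $u\le K$ *on* $[x-r,x+r]$.

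*Proof.* For $x'\in J$ and $y\in\mathcal N$, the inequalities $c(x')\ge0$ and $\sigma(x')<\theta$ give

$$u(x'-y)+1\le\theta\,\big(u(x')+1\big).\tag{1}$$

Choose $m$ such that every nonzero integer of $[-r,r]$ is a sum of at most $m$ elements of $-\mathcal N$. A target cell of $J\cap[x-r,x+r]$ is then reached from $x$ in at most $m$ such steps.

The steps can be ordered so that the walk stays in $J$. While steps of both signs remain, one of them stays in $J$, because $n\ge2r$. Once all remaining steps have the same sign, the walk moves monotonically to its target. By (1), and since $u=0$ outside $J$, we can take $K=\theta^m$. ∎

Elsewhere the odometer can be large, so we pass to its differences. Laurent polynomials act on functions by $(zv)(x)=v(x-1)$. Thus $\Delta$ is the polynomial $P(z)=\sum_y d(y)z^y-\theta$. We write $\delta=1-z$. Separating the root $1$ from the other roots of this recurrence follows the analysis of Kadanoff piles in [18].

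**Lemma 5.** *We have* $\Delta=Q\delta^k$, *where* $k\in\{1,2\}$ *and* $Q=\sum_{|j|\le r}Q_jz^j$ *has integer coefficients and no zero on the unit circle.*

*Proof.* If $|z|=1$ and $P(z)=0$, then $z^y=1$ for all $y\in\mathcal N$, so $z=1$. This root is at most double, because $P'(1)=0$ implies $P''(1)=\sum_y y^2d(y)>0$. Dividing by $(1-z)^k$, with $k$ its multiplicity, preserves integrality. ∎

The function $1/Q$ is analytic near the unit circle, so its Laurent series $G$ there has absolutely summable coefficients. Let the integer $\gamma$ bound the sum of their absolute values. On bounded functions, $G$ is the inverse of $Q$, and $\|Gf\|_\infty\le\gamma\|f\|_\infty$. In particular, $\delta^ku=G(\sigma-c)$ is bounded by $\gamma N$. Summing $k$ times gives

$$0\le u\le\gamma N^3.\tag{2}$$

*Remark 1.* By Lemma 1 and (2), $u(x)\le j$ holds exactly when some $v:J\to[0,\gamma N^3]$, extended by zero, has $v(x)\le j$ and $c+\Delta v<\theta$ on $J$. Such a $v$ can be guessed from left to right with $O(\log N)$ bits of memory, so this question is in $\mathsf{NL}$. The rest of the section replaces that memory by a bounded one.

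Put $H=\sum_j|Q_j|$ and $B=\gamma\theta+1$. An *outflow* is a map $\eta:\partial J\to[0,N]$, extended by zero. There are $(N+1)^{2r}$ outflows. One of them is the *true* outflow $\sigma|_{\partial J}$.

**Lemma 6.** *From* $c$ *and an outflow* $\eta$ *one can compute in* $\mathsf{TC}^0$ *a function* $t_\eta:\bar J\to\mathbb Z$ *such that:*

1. *the function* $a_\eta=c+Qt_\eta$ *satisfies* $|a_\eta|\le H$ *on* $J$;
2. *if* $\eta$ *is the true outflow, then* $|\delta^ku-t_\eta|\le B$ *on* $\bar J$.

*Proof.* Let $f=\eta-c$. We claim that any integer function $t_\eta$ with $|t_\eta-Gf|\le1$ on $\bar J$ will do. On $J$ we have $c+f=0$, so $a_\eta=Q(t_\eta-Gf)$, which gives item 1. For the true outflow, $\Delta u-f=\sigma\mathbf 1_J$. Hence $\delta^ku-Gf=G(\sigma\mathbf 1_J)$ is bounded by $\gamma\theta$, which gives item 2.

It remains to compute $t_\eta$. Put $Q^*(z)=Q(1/z)$, $m=H^2+1$ and $R=m-QQ^*$. On the unit circle $QQ^*=|Q|^2$, so $0<R/m\le\kappa$ there, for a constant $\kappa<1$. The Laurent polynomial

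$$G_\nu=Q^*\sum_{i=0}^{\nu-1}\frac{R^i}{m^{i+1}}=\frac{1-(R/m)^\nu}{Q}$$

differs from $1/Q$ by at most $\gamma\kappa^\nu$ on the circle. By Cauchy's formula, every coefficient of $G-G_\nu$ obeys the same bound.

Since $\sum_x|f(x)|\le(2r+1)N$, taking for $\nu$ a large constant multiple of $N$ gives $\|Gf-G_\nu f\|_\infty\le1/2$. Let $t_\eta$ be $G_\nu f$ rounded to a nearest integer. By Proposition 1 it is computable in $\mathsf{TC}^0$. ∎

### 2.3 Transducer

Lemma 6 leaves us with two finite alphabets, $\Sigma=[-H,H]$ and $W=[-B,B]$. We identify a function on an interval with a word. A *solution* of $a\in\Sigma^I$ is a word $w\in W^{\bar I}$ such that $a+Qw$ is recurrent on $I$. We now build a transducer whose runs are the solutions. The first step has an analogue for ladder graphs, due to Járai and Lyons [12].

**Lemma 7.** *Recurrent words form a regular language that is closed under taking prefixes.*

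*Proof.* A nondeterministic automaton can guess the indicator of a nonempty set $F$ while reading $\tau\in[0,\theta-1]^*$. The condition $\tau(x)<\mathrm{in}_F(x)$ involves only $2r+1$ consecutive positions, so it can be checked with bounded memory. Hence the non-recurrent words form a regular language. A set that is forbidden for a prefix is forbidden for the whole word. ∎

Let $\mathcal A$ be the minimal deterministic automaton of this language, with its rejecting state removed. We write $\chi\cdot\tau$ for the state reached from $\chi$ on the letter $\tau$, when it exists.

**Definition 2.** The states of the transducer $\mathfrak T$ are pairs $(\omega,\chi)$, with $\omega\in W^{2r}$ and $\chi$ a state of $\mathcal A$. A state is initial if $\chi$ is initial. For an input letter $a\in\Sigma$ and $\omega_{-r},\dots,\omega_r\in W$, put $\tau=a+\sum_jQ_j\omega_{-j}$. If $0\le\tau<\theta$ and $\chi\cdot\tau$ exists, there is a transition

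$$(\omega_{-r}\cdots\omega_{r-1},\ \chi)\ \xrightarrow{\ a\,|\,\tau\ }\ (\omega_{-r+1}\cdots\omega_r,\ \chi\cdot\tau)$$

with output $\tau$. We keep only the set $\mathcal S$ of states accessible from an initial state.

A *run* on an input word is the sequence of states along a path that starts at an initial state and reads this word. Before reading cell $x$, the state stores the letters $w(x-r),\dots,w(x+r-1)$, and the transition guesses $w(x+r)$. So the runs on $a$ are in bijection with the solutions $w$ of $a$, and the output is $a+Qw$.

**Lemma 8.** *A word of length* $\ell$ *has at most* $\big(2B(\ell+2r)^2+1\big)^{2r}$ *runs.*

*Proof.* Given a solution $w$ of $a\in\Sigma^I$, let $v$ vanish to the left of $\bar I$ and satisfy $\delta^kv=w$ on $\bar I$. Then $|v|\le B(\ell+2r)^2$ on $\bar I$, and $a+\Delta v=a+Qw$ is recurrent on $I$. By Lemma 2, applied in both directions, the $2r$ values of $v$ on $\partial I$ determine $v$ on $\bar I$. Hence they determine $w$. ∎

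This bound constrains the graph of $\mathfrak T$, by a classical argument on ambiguity (see Weber and Seidl [20]).

**Lemma 9.** *If* $s,s'$ *lie in the same strongly connected component of* $\mathfrak T$, *then each input word is read by at most one path from* $s$ *to* $s'$.

*Proof.* Suppose that two distinct paths read the same word. Append to both a fixed path from $s'$ back to $s$. This gives two distinct closed paths at $s$ that read the same word $\beta$. If $\alpha$ leads from an initial state to $s$, then $\alpha\beta^m$ has at least $2^m$ runs. For large $m$ this contradicts Lemma 8. ∎

For example, in the nearest-neighbour model the recurrent words are the binary words with at most one $0$. An output is then determined by a single position, at which the run changes component.

For $s,s'\in\mathcal S$, let $L_{s,s'}$ be the regular language of input words read by some path from $s$ to $s'$.

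**Proposition 3.** *All solutions of a word can be listed, possibly with repetitions and blank entries, by an* $\mathsf{AC}^0$ *circuit with oracle gates for the languages* $L_{s,s'}$.

*Proof.* A *skeleton* for a word of length $\ell$ is a partition of $[0,\ell]$ into at most $|\mathcal S|$ intervals, called blocks, with a state assigned to each end of each block. The two states of a block must lie in the same component. There are polynomially many skeletons.

A skeleton is *valid* if:

- its first state is initial;
- the factor read inside each block, with end states $s,s'$, belongs to $L_{s,s'}$;
- consecutive blocks are joined by a transition that reads the letter between them.

A run never returns to a component it has left, so every run has a valid skeleton. By Lemma 9, a valid skeleton extends to exactly one run. Its state at a position inside a block is the unique $s''$ for which the factors of the block before and after that position lie in $L_{s,s''}$ and $L_{s'',s'}$. We make these tests in parallel for all skeletons and positions, and read $w$ off the states. ∎

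### 2.4 From runs to fixed points

The fixed point is recurrent on each interval of fired cells, but we do not know these intervals. We try all of them and take a maximum. In this subsection $n\ge2r$.

Choose an outflow $\eta$, an interval $I=[p,q]\subseteq J$, a solution $w$ of $a_\eta|_I$, and $k$ values $v(p-r-k),\dots,v(p-r-1)$ in $[0,\gamma N^3]$. Extend $v$ to $\bar I$ by the recurrence $\delta^kv=t_\eta+w$. Then

$$c+\Delta v=a_\eta+Qw\quad\text{is recurrent on } I.\tag{3}$$

We call $(I,v)$ a *candidate* if in addition $v\le K$ on $\partial I$. Define

$$\lambda(x)=\max\Big(\{0\}\cup\{v(x)-K:\ (I,v)\text{ is a candidate and }x\in I\}\Big).$$

**Proposition 4.** *We have* $\lambda\le u\le\lambda+K$. *Moreover,* $0\le c+\Delta\lambda\le\theta(K+1)$ *on* $J$.

*Proof.* Let $(I,v)$ be a candidate. On $\partial I$ we have $v\le u+K$, and on $I$ we have $c+\Delta(u+K)=\sigma<\theta$. By (3) and Lemma 2, $v\le u+K$ on $I$. Thus $\lambda\le u$.

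The inequality $u(x)\le\lambda(x)+K$ is clear when $u(x)=0$. Otherwise, let $I$ be the maximal interval of fired cells containing $x$. Take the true outflow $\eta$, and put $w=\delta^ku-t_\eta$ on $\bar I$. By Lemma 6, $w$ takes values in $W$. By Lemma 1, $a_\eta+Qw=\sigma$ is recurrent on $I$. So $w$ is a solution.

By (2) we may choose the $k$ initial values equal to those of $u$, which gives $v=u$ on $\bar I$. Each end of $I$ is an end of $J$ or is adjacent to an unfired cell of $J$. Hence $u\le K$ on $\partial I$, by Lemma 4. So $(I,u)$ is a candidate, and $\lambda(x)\ge u(x)-K$.

The upper bound in the second claim follows from $c+\Delta\lambda=\sigma-\Delta(u-\lambda)$. For the lower bound, note that $\Delta\lambda(x)\ge0$ when $\lambda(x)=0$. Otherwise $\lambda(x)=v(x)-K$ for a candidate $(I,v)$ with $x\in I$, and $\lambda\ge v-K$ on all of $\bar I$. Then $(c+\Delta\lambda)(x)\ge(c+\Delta v)(x)\ge0$ by (3). ∎

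The remaining error is bounded, so a second automaton can find it. Consider pairs $(c',x)$, where $c'$ is a word over $[0,\theta(K+1)]$, indexed by a segment $J$, and $x$ is a marked position. For $0\le j\le K$, let $M_j$ be the set of pairs for which some $e:J\to[0,K]$, extended by zero, satisfies

$$c'+\Delta e<\theta\ \text{ on }J\qquad\text{and}\qquad e(x)\le j.$$

The language $M_j$ is regular, because $e$ can be guessed letter by letter and the conditions are local.

**Proposition 5.** *For* $x\in J$, *the number* $u(x)-\lambda(x)$ *is the least* $j$ *such that* $(c+\Delta\lambda,x)\in M_j$.

*Proof.* By Proposition 4, $e=u-\lambda$ is a witness for $j=u(x)-\lambda(x)$. By Lemma 1, every witness $e$ satisfies $\lambda+e\ge u$. ∎

Let $\mathcal R$ be the finite family consisting of all the languages $L_{s,s'}$ and $M_j$. It depends only on the model. The next lemma, proved in Appendix A, says that the sand pile can itself perform every operation we have used.

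**Lemma 10.** *The majority function and every language of* $\mathcal R$ *reduce to* STAB.

## 3 Conclusion

We now assemble the algorithm. If $n<2r$, there are polynomially many functions $J\to[0,\gamma N^3]$. We test them all and obtain $u$ in $\mathsf{TC}^0$ from Lemma 1. Otherwise we proceed in four stages.

1. For every outflow $\eta$, compute $t_\eta$ and $a_\eta$ (Lemma 6).
2. For every $\eta$ and every interval $I\subseteq J$, list the solutions of $a_\eta|_I$ (Proposition 3).
3. Form the polynomially many candidates by $k$ rounds of iterated addition, and take the maximum $\lambda$.
4. Recover $u$ (Proposition 5), and output $u$ and $c+\Delta u$.

This is a $\mathsf{TC}^0$ circuit with oracle gates for the languages of $\mathcal R$. These languages are regular, so STAB is in $\mathsf{NC}^1$ by Proposition 2. Together with Lemma 3, this proves Theorem 1.

Suppose that all groups in the syntactic monoids of the languages of $\mathcal R$ are solvable. Then the same circuit puts STAB in $\mathsf{TC}^0$, and STAB is complete for this class because majority reduces to it. Otherwise, every problem of $\mathsf{NC}^1$ is solved in constant depth with gates for majority and for one language of $\mathcal R$. By Lemma 10 both kinds of gates reduce to STAB, which is therefore $\mathsf{NC}^1$-complete. This proves Theorem 2. Theorem 3 is proved in Appendix B.

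The solvability criterion involves large automata, and it would be better to read the answer off the neighbourhood. We propose a first case, which we have not proved.

**Conjecture 1.** *If* $|\mathcal N|=2$, *and in particular for every Kadanoff model,* STAB *is in* $\mathsf{TC}^0$.

The graph of such a model can be drawn on a cylinder without crossings, and Boolean circuits of constant width on a cylinder are known to be weak [10]. A proof along these lines would have to extend that result from single firings to the multiple firings recorded by $\mathfrak T$.

## References

1. P. Bak, C. Tang, K. Wiesenfeld. Self-organized criticality. *Phys. Rev. A* 38, 1988.
2. D. A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *J. Comput. Syst. Sci.* 38, 1989.
3. D. A. M. Barrington, N. Immerman, H. Straubing. On uniformity within NC¹. *J. Comput. Syst. Sci.* 41, 1990.
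4. D. A. M. Barrington, D. Thérien. Finite monoids and the fine structure of NC¹. *J. ACM* 35, 1988.
5. A. Bou-Rabee. Convergence of the random Abelian sandpile. arXiv:1909.07849.
6. D. Dhar. Self-organized critical state of sandpile automaton models. *Phys. Rev. Lett.* 64, 1990.
7. A. Fey, L. Levine, Y. Peres. Growth rates and explosions in sandpiles. *J. Stat. Phys.* 138, 2010.
8. E. Formenti, K. Perrot. How hard is it to predict sandpiles on lattices? A survey. arXiv:1909.12150.
9. E. Formenti, K. Perrot, É. Rémila. Computational complexity of the avalanche problem on one dimensional Kadanoff sandpiles. arXiv:1803.05498.
10. K. A. Hansen, P. B. Miltersen, V. Vinay. Circuits on cylinders. *Comput. Complexity* 15, 2006.
11. W. Hesse, E. Allender, D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. *J. Comput. Syst. Sci.* 65, 2002.
12. A. A. Járai, R. Lyons. Ladder sandpiles. arXiv:0704.2913.
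13. N. Kalinin, M. Shkolnikov. Tropical curves in sandpiles. *C. R. Math.* 354, 2016.
14. L. Levine, Y. Peres. Scaling limits for internal aggregation models with multiple sources. *J. Anal. Math.* 111, 2010.
15. P. B. Miltersen. The computational complexity of one-dimensional sandpiles. *Theory Comput. Syst.* 41, 2007.
16. C. Moore, M. Nilsson. The computational complexity of sandpiles. *J. Stat. Phys.* 96, 1999.
17. K. Perrot, É. Rémila. Transduction on Kadanoff sand pile model avalanches, application to wave pattern emergence. *MFCS*, 2011.
18. K. Perrot, É. Rémila. Strong emergence of wave patterns on Kadanoff sandpiles. *Electron. J. Combin.* 24, 2017.
19. H. Straubing. *Finite Automata, Formal Logic, and Circuit Complexity*. Birkhäuser, 1994.
20. A. Weber, H. Seidl. On the degree of ambiguity of finite automata. *Theoret. Comput. Sci.* 88, 1991.

## A Simulating the transducer by the sand pile

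This appendix proves Lemma 10. All integers below are polynomially bounded. They can therefore be compared, combined by fixed linear forms, and converted between binary and unary in $\mathsf{AC}^0$.

**Lemma 11.** *Given* $a:I\to\mathbb Z$ *and* $b:\partial I\to\mathbb Z$, *there is exactly one* $v:\bar I\to\mathbb Z$ *such that* $v=b$ *on* $\partial I$ *and* $a+\Delta v$ *is recurrent on* $I$. *For polynomially bounded data, computing* $v$ *reduces to* STAB.

*Proof.* Uniqueness follows from Lemma 2. Extend $b$ by zero on $I$, and let $U$ be an integer bound on $|a+\Delta b|$ on $I$.

Stabilize the constant configuration $U+2\theta$ on the segment $I$. Its odometer $u_1$ satisfies $U+\theta<-\Delta u_1\le U+2\theta$ on $I$. Hence the configuration $c_2=a+\Delta b-\Delta u_1$ on $I$ takes values in $[\theta+1,2U+2\theta]$.

Stabilize $c_2$ on $I$, with odometer $u_2$. Every cell of $I$ fires, so $c_2+\Delta u_2$ is recurrent by Lemma 1. Thus $v=b-u_1+u_2$ is the required function. ∎

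We denote this function by $v_{a,b}$ and extend it by zero to the left of $\bar I$.

*Proof of Lemma 10.* We treat the three kinds of gates in turn.

**Majority.** Let $\varepsilon$ be a binary word on $I=[1,\ell]$, extended by zero, and put $a=\theta-1-Q\varepsilon$ on $I$. Let $v$ vanish to the left of $\bar I$ and satisfy $\delta^kv=\varepsilon$ on $\bar I$. Then $a+\Delta v$ is the constant $\theta-1$ on $I$.

This constant is recurrent. Indeed, $\mathcal N$ has a positive element, so the leftmost cell $x$ of any finite nonempty set $F$ has $\mathrm{in}_F(x)\le\theta-1$. Hence $v=v_{a,b}$ for some $b$ with $|b|\le(\ell+2r)^2$.

We compute $v_{a,b}$ for all these $b$ in parallel, and recognize $v$ by the local test $\delta^kv_{a,b}=\varepsilon$ on $\bar I$. The number of ones in $\varepsilon$ is then $\delta^{k-1}v(\ell)$.

**The languages $M_j$.** Let $u'$ be the odometer of $c'$. By Lemma 1, $(c',x)\in M_j$ if and only if $u'\le K$ everywhere and $u'(x)\le j$.

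**The languages $L_{s,s'}$.** A word $\tau$ is recurrent if and only if $v_{\tau,0}=0$, so testing recurrence reduces to STAB. Since $\mathcal A$ is minimal, its state after a recurrent word $\tau$ is determined by which words $\tau\tau'$ are recurrent, for $\tau'$ in a fixed finite set. Computing this state therefore reduces to STAB as well.

Fix a word $\alpha$ leading from an initial state of $\mathfrak T$ to $s$. A nonempty word $\beta$ belongs to $L_{s,s'}$ if and only if $a=\alpha\beta$ has a run that is in $s$ after $\alpha$ and in $s'$ at the end.

Let $I$ be the interval indexing $a$, and let $\ell=|I|$. For every $b$ with $|b|\le B(\ell+2r)^2$, compute $w=\delta^kv_{a,b}$ on $\bar I$, and keep it if its letters lie in $W$. Each retained word is a solution of $a$. By the proof of Lemma 8, every solution is obtained.

A state of the corresponding run consists of a factor of $w$ and the state of $\mathcal A$ after a prefix of $a+Qw$. We have shown how to compute both, so we can test the two required states. ∎

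## B Two particular models

This appendix proves Theorem 3.

### B.1 The nearest-neighbour model

Here there is a closed formula. It is an integer version of the description of an odometer by a least superharmonic majorant [14], in the spirit of the tropical description in [13]. For $0\le x\le n+1$, put

$$\varphi(x)=\sum_{1\le j<x}(x-j)\big(c(j)-1\big),$$

so that $\Delta\varphi=c-1$ on $J$.

**Lemma 12.** *For* $x\in J$,

$$u(x)=\min_{i\in\mathbb Z}\ \max_{0\le y\le n+1}\big(\varphi(y)+i(x-y)\big)-\varphi(x),$$

*and the minimum is attained for some* $|i|=O(N^3)$.

*Proof.* Let $h_i(x)$ be the inner maximum. The function $h_i$ is affine, integer valued, and at least $\varphi$ on $[0,n+1]$. Also $c+\Delta(h_i-\varphi)=1<\theta$ on $J$. Lemma 1 gives $u\le h_i-\varphi$.

Conversely, $\psi=u+\varphi$ satisfies $\Delta\psi=\sigma-1\le0$ on $J$, so it is concave on $[0,n+1]$. Take $i=\psi(x+1)-\psi(x)$, which is $O(N^3)$ by (2). For every $y$ we have $\varphi(y)\le\psi(y)\le\psi(x)+i(y-x)$. Hence $h_i(x)\le\psi(x)$. ∎

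The formula can be evaluated in $\mathsf{TC}^0$. Lemma 3 transfers this bound to the line, where $\mathsf{TC}^0$-hardness is Miltersen's theorem [15]. This proves item 1.

### B.2 A model that multiplies permutations

Let $\mathcal N=\pm\{24,30,36,45,50,55\}$ with unit weights, so that $\theta=12$. This is a model, since $\mathcal N$ is symmetric and $\gcd(24,55)=1$. Membership in $\mathsf{NC}^1$ follows from Theorem 1. For hardness we reduce from the permutation problem of Proposition 2, using wires of almost unstable cells as in [16].

Every permutation of $[0,4]$ is a product of exactly ten factors, each the identity or an adjacent transposition. So we may assume that the given permutations $\rho_0,\dots,\rho_{m-1}$ satisfy $|\rho_j(i)-i|\le1$. For $i\in[0,4]$, mark the cells

$$X_{j,i}=80j+i\quad(0\le j\le m),$$
$$Y_{j,i}=80j+i+30+6\big(\rho_j(i)-i\big)\quad(0\le j<m).$$

They are distinct, since $Y_{j,i}-80j$ lies in $[24,40]$ and is congruent to $i$ modulo $6$. We determine which marked cells are neighbours, writing $e=\rho_j(i)-i$.

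- Two cells of type $X$ are at distance at most $4$ or at least $76$. Two cells of type $Y$ are at distance at most $16$ or at least $64$. No such pair are neighbours.
- The difference $Y_{j,i}-X_{j,i'}=30+6e+(i-i')$ lies in $[20,40]$. It belongs to $\mathcal N$ exactly when it is a multiple of $6$, that is, when $i'=i$.
- The difference $X_{j+1,i'}-Y_{j,i}=50-5e+\big(i'-\rho_j(i)\big)$ lies in $[41,59]$. It belongs to $\mathcal N$ exactly when it is a multiple of $5$, that is, when $i'=\rho_j(i)$.
- All other pairs are at distance at least $100$.

The marked cells therefore induce five disjoint paths, made of the steps $X_{j,i}\to Y_{j,i}\to X_{j+1,\rho_j(i)}$.

Put $11$ grains on each marked cell and none elsewhere. This configuration is stable and is computable in $\mathsf{AC}^0$. Add one grain to its leftmost occupied cell, $X_{0,0}=0$. The cells of the path starting there can then fire once each, in order.

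After these firings, each cell of that path holds at most one grain, and the other marked cells are unchanged. The fired cells are at least $24$ apart and $r=55$, so an unmarked cell holds at most five grains. The configuration is thus stable. Consequently $X_{m,0}$ fires if and only if $\rho_{m-1}\circ\cdots\circ\rho_0$ fixes $0$. This proves item 2. ∎
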